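\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathsf E}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\avg{\mathrm{avg}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\title{Sharp rigidity of unconditional sets and random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{statement}{Statement}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cube is the least rigid symmetric set in $\ell_q^N$,
$1\le q\le2$: if $K\subset\R^N$ is invariant under sign changes and
permutations of coordinates, then its Kolmogorov widths satisfy
$d_n(K,\ell_q^N)^q\ge(1-n/N)\sup_{x\in K}\|x\|_q^q$. For unconditional sets that
are invariant only under cyclic shifts we obtain the same inequality with the
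factor $5/6$. This determines the dependence on $q$ and $n$ in a theorem of
Malykhin and Ryutin.

We also prove that such sets are rigid in all $2$-concave symmetric norms, and
give a bound of optimal order, uniform in $q$, for the averaged widths of
unconditional random vectors and vectors with independent mean zero coordinates.
\end{abstract}

\section{Introduction}
This paper concerns the constants in the rigidity theorems of Yu.V.~Malykhin and
K.S.~Ryutin~\cite{MR25}. The Kolmogorov width of a bounded set $K$ in a normed
space $X$ is
$$
d_n(K,X):=\inf_{\dim Q\le n}\ \sup_{x\in K}\rho(x,Q)_X,
\qquad \rho(x,Q)_X:=\inf_{y\in Q}\|x-y\|_X,
$$
where $Q$ runs over linear subspaces. Following~\cite{M24}, one informally calls
$K\subset\R^N$ \textit{rigid} when $d_n(K,X)$ stays comparable with
$d_0(K,X)=\sup_{x\in K}\|x\|_X$ until $n$ comes close to $N$.

We write $\|x\|_q$ for the norm of $\ell_q^N$, $B_q^N$ for its unit ball, $|x|$
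for $\|x\|_2$, and $q':=q/(q-1)$. The nonincreasing rearrangement of the numbers
$|x_i|$ is denoted by $x^*$. Always $0\le n<N$.

A set is \textit{unconditional} if it is preserved by all changes of signs of
coordinates. We call an unconditional set \textit{transitive} if it is also
preserved by some transitive group $H$ of permutations of coordinates, for
example by the cyclic shifts. It is \textit{symmetric} if one can take $H=S_N$.

\paragraph{Main results.}
We start with what is known. By the theorem of A.~Pietsch and
M.I.~Stesin~\cite{P74,S75},
\begin{equation}\label{cube}
d_n(B_\infty^N,\ell_q^N)=(N-n)^{1/q}=(1-n/N)^{1/q}\,d_0(B_\infty^N,\ell_q^N).
\end{equation}
E.D.~Gluskin~\cite{G87} showed that the polytopes $V_k^N=B_\infty^N\cap kB_1^N$
are rigid in $\ell_q^N$, $q\le2$. For these polytopes and $n\le N/2$ the constant
was made independent of $q$ in~\cite{MR17}. The main theorem of~\cite{MR25}
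extends Gluskin's result to all transitive sets:
\begin{equation}\label{old}
d_n(K,\ell_q^N)\ge c(q,\eps)\,d_0(K,\ell_q^N),\qquad 1\le q\le2,\quad
n\le N(1-\eps).
\end{equation}
For $q>1$ the proof there gives $c(q,\eps)=c(q)\eps^{1/q}$. It uses the type~$2$
constant of $L_{q'}$, so $c(q)\to0$ as $q\to1$. The case $q=1$ rests on a
different argument from~\cite{M24}. The authors of~\cite{MR25} asked about the
true dependence on $q$. Put
$$
\lambda_q:=\frac q2\Bigl(1-\frac q2\Bigr)^{1-2/q}\quad(1\le q<2),
\qquad \lambda_2:=1.
$$
This function is continuous, $\lambda_1=\lambda_2=1$, and we will check that
$\lambda_q<6/5$.

\begin{theorem}\label{th_main}
Let $1\le q\le2$.

(a) For every symmetric set $K\subset\R^N$,
$$
d_n(K,\ell_q^N)\ge\Bigl(1-\frac nN\Bigr)^{1/q}\sup_{x\in K}\|x\|_q.
$$

(b) For every transitive set $K\subset\R^N$,
$$
d_n(K,\ell_q^N)\ge\lambda_q^{-1/q}\Bigl(1-\frac nN\Bigr)^{1/q}
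\sup_{x\in K}\|x\|_q\ge\frac56\Bigl(1-\frac nN\Bigr)^{1/q}\sup_{x\in K}\|x\|_q.
$$
\end{theorem}

By~\eqref{cube}, part (a) is an equality for the cube, for all $q$, $n$ and $N$.
Part (b) has exactly the hypotheses of~\eqref{old} and is optimal up to the
factor $\lambda_q^{-1/q}$. We have not been able to remove this factor for
$1<q<2$; see the Remarks at the end.

The second theorem is not tied to the $\ell_q$ scale. A norm is called symmetric
if its unit ball is symmetric. We call it \textit{$2$-concave} if
$$
\bigl\|\bigl((x_i^2+y_i^2)^{1/2}\bigr)_{i=1}^N\bigr\|^2\ge\|x\|^2+\|y\|^2,
\qquad x,y\in\R^N,
$$
that is, the $2$-concavity constant is one. The rigidity of the octahedron in
such norms follows from the work of A.~Hinrichs and C.~Michels~\cite{HM06} (see
the discussion in~\cite{AM26}). We treat all transitive sets.

\begin{theorem}\label{th_norm}
Let $X=(\R^N,\|\cdot\|)$ have a symmetric $2$-concave norm. Then for every
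transitive set $K\subset\R^N$,
$$
d_n(K,X)\ge\Bigl(1-\frac nN\Bigr)\sup_{x\in K}\|x\|.
$$
\end{theorem}

Equality holds for the cube in $\ell_1^N$. For $X=\ell_q^N$, $1<q<2$, and small
$n/N$ this bound is better than Theorem~\ref{th_main}(b).

In~\cite{MR25} the inequality~\eqref{old} is deduced from an estimate of the
averaged width of a random vector,
$$
d_n^\avg(\xi,X)_q:=\inf_{\dim Q\le n}\bigl(\E\rho(\xi,Q)_X^q\bigr)^{1/q}.
$$
That estimate also has a constant $c(q,\eps)$. We obtain its optimal order. A
random vector is unconditional if sign changes preserve its distribution.

\begin{theorem}\label{th_avg}
Let $1\le q\le2$ and $1\le\E|\xi_i|^q<\infty$ for $i=1,\ldots,N$. If $\xi$ is
unconditional, then
$$
d_n^\avg(\xi,\ell_q^N)_q\ge\Bigl(\frac{N-n}4\Bigr)^{1/q}.
$$
If the $\xi_i$ are independent and have mean zero, the same holds with an extra
factor $1/2$.
\end{theorem}

When all $\E|\xi_i|^q=1$, a coordinate subspace gives the upper bound
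$(N-n)^{1/q}$.

Let us describe the method. The argument of Pietsch and Stesin uses the fact that
a vertex of an $m$-dimensional section of the cube has at least $m$ coordinates
equal to $\pm1$. K.~Ball and M.~Prodromou~\cite{BP09} proved a stronger fact: on
such a section, the maximum of a nonnegative quadratic form is at least its
trace. We take from them the idea of combining the count of active constraints
with the spectrum of a quadratic form. Our Lemma~\ref{lem_flag} is a version of
their theorem in which the sides of the box shrink as we pass through the
spectrum. Coordinates that reach the boundary are frozen, as in the partial
colouring method (see, e.g.,~\cite{LM15}). With a suitable choice of the sides
this gives part (b) of Theorem~\ref{th_main}. In part (a) the remaining loss is
recovered by a rearrangement inequality. Theorem~\ref{th_avg} is proved
separately: as in~\cite{MR25} we test against a random dual vector, but this
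vector is nonlinear in the signs.

\paragraph{Rigidity of finite function systems.}
The width of $\xi$ is related to that of the system $\{\xi_1,\ldots,\xi_N\}$ in
$L_q(\Omega)$ by an identity from~\cite[Section~2]{M24}:
$$
\inf_{\dim V\le n}\sum_{i=1}^N\rho(\xi_i,V)_{L_q}^q=d_n^\avg(\xi,\ell_q^N)_q^q.
$$
So for independent mean zero functions with $\|f_i\|_{L_q}\ge1$,
Theorem~\ref{th_avg} gives
$$
d_n(\{f_1,\ldots,f_N\},L_q)\ge\tfrac18(1-n/N)^{1/q},\qquad 1\le q\le2.
$$
S.V.~Astashkin and Yu.V.~Malykhin~\cite{AM26} recently studied such systems in
symmetric function spaces. In $L_q$ they have the bound $c(q)(1-n/N)^{1/2}$ for
$1<q\le2$, and $c(\eps)$ for $q=1$, $n\le N(1-\eps)$. Their exponent $1/2$ is
better than ours, but the constant depends on $q$. It comes from averaging the
squares of the distances, and by~\eqref{cube} it is impossible in
Theorems~\ref{th_main} and~\ref{th_avg} for $q<2$.

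\section{Proofs of the main results}

Throughout this section $Q\subset\R^N$ is a fixed subspace of dimension $n$,
$$
Z:=Q^\perp,\qquad m:=\dim Z=N-n,
$$
and $P=(P_{ij})$ is the orthogonal projector onto $Z$, so that $\tr P=m$. The
product $xy$ of two vectors is taken coordinatewise, $\eps$ denotes a vector of
signs, and $x_\pi:=(x_{\pi(i)})_{i=1}^N$.

For $z\in Z$ we have $\langle y,z\rangle\le\rho(y,Q)_X\|z\|_{X^*}$. Together with
Young's inequality this gives, for $x\in\R_+^N$, $z\in Z$ and $q>1$,
\begin{equation}\label{dual}
\max_\eps\rho(\eps x,Q)_q^q\ge F(x,z):=
q\sum_{i=1}^Nx_i|z_i|-(q-1)\sum_{i=1}^N|z_i|^{q'}.
\end{equation}

Given $c\in\R_+^N$, let $h_1\ge\dots\ge h_m\ge0$ be the eigenvalues of
$P\diag(c)P$ on $Z$, and let $E_k\subset Z$ be spanned by the first $k$ vectors
of an orthonormal eigenbasis. Then
\begin{equation}\label{spec}
\sum_ic_iw_i^2\ge h_k|w|^2\quad(w\in E_k),\qquad
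\sum_kh_k=\sum_iP_{ii}c_i,\qquad h_k\le c_k^*.
\end{equation}
The last inequality is Cauchy's interlacing theorem.

\begin{lemma}\label{lem_flag}
Let $E_1\subset\dots\subset E_r\subset\R^N$ be subspaces, $\dim E_k=k$, and let
$\tau_1\ge\dots\ge\tau_r>0$. For $i=1,\ldots,N$ let $a_i$ be an increasing
homeomorphism of $[0,\infty)$ and $\kappa_i\colon(0,\infty)\to\R$ a nonincreasing
function. Assume that
$$
\sum_i\kappa_i(\tau_k)w_i^2\ge0\qquad\mbox{for }w\in E_k,\quad k=1,\ldots,r.
$$
Then there is $z\in E_r$ such that the numbers $t_i:=a_i^{-1}(|z_i|)$ satisfy
\begin{equation}\label{flag}
t_k^*\ge\tau_k\quad(k=1,\ldots,r),\qquad
\sum_{i\colon t_i>0}\kappa_i(t_i)z_i^2\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Write $t_i(w):=a_i^{-1}(|w_i|)$ and
$$
S_k(w):=\sum_i\kappa_i\bigl(\max\{t_i(w),\tau_k\}\bigr)w_i^2.
$$
Note that $S_1\le S_2\le\dots\le S_r$. Starting with $z^0:=0$, we construct
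$z^k\in E_k$ such that $S_k(z^k)\ge0$ and $t_j^*(z^k)\ge\tau_j$ for $j\le k$.

Suppose that $z^{k-1}$ has been found; then $S_k(z^{k-1})\ge0$. Put
$I:=\{i\colon t_i(z^{k-1})\ge\tau_k\}$ and consider the polytope
$$
\Pi:=\{w\in E_k\colon\ w_i=z_i^{k-1}\ (i\in I),\quad
|w_i|\le a_i(\tau_k)\ (i\notin I)\}.
$$
It contains $z^{k-1}$. On $\Pi$ the function $S_k$ differs by a constant from the
quadratic form $\sum_i\kappa_i(\tau_k)w_i^2$, which is nonnegative, hence convex,
on $E_k$. Therefore $S_k$ attains its maximum over $\Pi$ at a vertex $z^k$, and
$S_k(z^k)\ge0$.

The set $\{i\colon t_i(z^k)\ge\tau_k\}$ contains $I$ and has at least $k$
elements. Indeed, otherwise some nonzero vector of $E_k$ would vanish on this
set, and we could move $z^k$ along this vector in both directions inside $\Pi$.
Thus $t_k^*(z^k)\ge\tau_k$. The inequalities $t_j^*\ge\tau_j$, $j<k$, persist
because the coordinates in $I$ have not changed.

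Take $z:=z^r$. The sum in~\eqref{flag} is at least $S_r(z)\ge0$.
\end{proof}

We now choose the functions $a_i$ and $\kappa_i$. Let $1<q<2$, and let
$s\in(0,1]$ and $\lambda>0$ be parameters. For $x\ge0$, $t>0$ define
$$
a(x,t):=\frac{t^{2q-2}}{\max\{x,st\}^{q-1}},\qquad
\kappa(x,t):=\frac{x^q-\lambda t^q}{t^{2q-2}},
$$
$$
g(x,t):=qx\,a(x,t)-(q-1)a(x,t)^{q'}-\kappa(x,t)\,a(x,t)^2.
$$
With $a(x,0):=0$, the function $a(x,\cdot)$ is an increasing homeomorphism of
$[0,\infty)$. The function $\kappa(x,t)=x^qt^{2-2q}-\lambda t^{2-q}$ decreases in
$t$. For $x,t\ge0$ we also put
$$
\Delta(x,t):=\begin{cases}x^q-qxt^{q-1}+(q-1)t^q,&x<t,\\0,&x\ge t.\end{cases}
$$

\begin{lemma}\label{lem_scalar}
(i) If $s=\lambda=1$, then $g(x,t)\ge t^q-\Delta(x,t)$.

(ii) If $s^q=1-q/2$ and $\lambda=\lambda_q$, then $g(x,t)\ge t^q$.
\end{lemma}

\begin{proof}
All expressions are homogeneous of degree $q$, so let $t=1$. Put
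$u:=\max\{x,s\}$. Then $a=u^{1-q}$, $a^{q'}=u^{-q}$, and substitution gives
$$
u^{2q-2}\bigl(g(x,1)-1\bigr)=\lambda-\psi(u)-\Delta(x,s),\qquad
\psi(u):=u^{2q-2}+(q-1)(u^{q-2}-u^q).
$$
We have $\psi(1)=1$ and
$$
\psi'(u)=(q-1)u^{q-3}\bigl(2u^q-qu^2-(2-q)\bigr)\le0
$$
by the weighted inequality of arithmetic and geometric means.

In case (i) we get $g\ge1$ for $x\ge1$ and $g=1-\Delta(x,1)$ for $x<1$. In case
(ii) we use $\psi(u)\le\psi(s)$ and $\Delta(x,s)\le(q-1)s^q$:
$$
\psi(u)+\Delta(x,s)\le s^{q-2}(s^q+q-1)=\lambda_q.\qedhere
$$
\end{proof}

The next lemma shows that a rearrangement of $x$ compensates for the terms
$\Delta$ in (i).

\begin{lemma}\label{lem_rearr}
Let $x,t,b\in\R_+^N$. Suppose that $b_i\le t_i^{q-1}$ for all $i$, with equality
whenever $x_i<t_i$. Then
$$
\sum_i\Delta(x_i,t_i)\le\sum_k\Delta(x_k^*,t_k^*)
+q\bigl(\langle x^*,b^*\rangle-\langle x,b\rangle\bigr).
$$
\end{lemma}

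\begin{proof}
Consider the measure $d\nu=q\,du\,d(v^{q-1})$ on $(0,\infty)^2$ and the sets
$$
A_u:=\{i\colon x_i>u\},\quad T_v:=\{i\colon t_i>v\},\quad
Y_v:=\{i\colon b_i>v^{q-1}\}\subset T_v.
$$
Integration shows that $\Delta(x_i,t_i)=\nu\{(u,v)\colon x_i\le u<v<t_i\}$. Hence
$$
\sum_i\Delta(x_i,t_i)=\int_{u<v}|T_v\setminus A_u|\,d\nu,\qquad
\sum_k\Delta(x_k^*,t_k^*)=\int_{u<v}(|T_v|-|A_u|)_+\,d\nu.
$$
In the same way,
$$
q\bigl(\langle x^*,b^*\rangle-\langle x,b\rangle\bigr)=
\int\bigl(\min\{|A_u|,|Y_v|\}-|A_u\cap Y_v|\bigr)\,d\nu,
$$
where the integrand is nonnegative on the whole quadrant.

Let $u<v$. If $i\in T_v\setminus A_u$, then $x_i<t_i$, so $b_i=t_i^{q-1}$ and
$i\in Y_v$. Therefore
$$
|T_v\setminus A_u|=|Y_v|-|A_u\cap Y_v|\le
(|T_v|-|A_u|)_++\min\{|A_u|,|Y_v|\}-|A_u\cap Y_v|.
$$
Integrate this over $u<v$.
\end{proof}

Theorem~\ref{th_main} will follow from two inequalities for a single vector and a
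single subspace.

\begin{statement}\label{stm_point}
For $1\le q\le2$ and $x\in\R_+^N$,
$$
\max_{\pi\in S_N}\max_\eps\rho(\eps x_\pi,Q)_q^q\ge\sum_iP_{ii}x_i^q,\qquad
\max_\eps\rho(\eps x,Q)_q^q\ge\frac1{\lambda_q}\sum_iP_{ii}x_i^q.
$$
\end{statement}

\begin{proof}
By continuity in $q$ we may assume that $1<q<2$. Use~\eqref{spec} with
$c_i:=x_i^q$, and let $r$ be the number of positive $h_k$; the case $r=0$ is
trivial. Put
$$
\tau_k:=(h_k/\lambda)^{1/q},\qquad a_i:=a(x_i,\cdot),\qquad
\kappa_i:=\kappa(x_i,\cdot).
$$
For $k\le r$ and $w\in E_k$,
$$
\sum_i\kappa_i(\tau_k)w_i^2=\tau_k^{2-2q}\Bigl(\sum_ic_iw_i^2-h_k|w|^2\Bigr)\ge0.
$$
So Lemma~\ref{lem_flag} provides $z\in Z$ and $t\in\R_+^N$ with
$|z_i|=a(x_i,t_i)$ and $\lambda(t_k^*)^q\ge h_k$ for all $k\le m$. The second
inequality in~\eqref{flag} gives
\begin{equation}\label{Fg}
F(x,z)=\sum_{i\colon t_i>0}\bigl(g(x_i,t_i)+\kappa_i(t_i)z_i^2\bigr)
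\ge\sum_{i\colon t_i>0}g(x_i,t_i).
\end{equation}

First choose the parameters as in Lemma~\ref{lem_scalar}(ii). Then
$F(x,z)\ge\sum_it_i^q\ge\lambda_q^{-1}\sum_kh_k$. In view of~\eqref{dual}
and~\eqref{spec}, this is the second claim.

Now choose $s=\lambda=1$. Then $b_i:=|z_i|$ satisfies the assumptions of
Lemma~\ref{lem_rearr}. Let $\pi$ arrange $x$ in the same order as $b$.
By~\eqref{Fg} and Lemmas~\ref{lem_scalar}(i) and~\ref{lem_rearr},
$$
F(x_\pi,z)=F(x,z)+q\bigl(\langle x^*,b^*\rangle-\langle x,b\rangle\bigr)
\ge\sum_{k=1}^N\bigl((t_k^*)^q-\Delta(x_k^*,t_k^*)\bigr).
$$
For numbers $0\le\alpha<\beta$ we have
$$
\Delta(\alpha,\beta)=q\beta^{q-1}(\beta-\alpha)-(\beta^q-\alpha^q)
\le(q-1)(\beta^q-\alpha^q)\le\beta^q-\alpha^q.
$$
Hence the $k$-th term is at least $\min\{t_k^*,x_k^*\}^q$. For $k\le m$ this is at
least $h_k$, because $h_k\le c_k^*=(x_k^*)^q$. Thus $F(x_\pi,z)\ge\sum_kh_k$, and
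the first claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Take $x\in K$; we may assume that $x\in\R_+^N$. Apply Statement~\ref{stm_point}
to the vectors $x_\pi$, $\pi\in H$. By transitivity,
$$
\frac1{|H|}\sum_{\pi\in H}\sum_iP_{ii}x_{\pi(i)}^q=\frac mN\|x\|_q^q.
$$
Since $Q$ is arbitrary, we obtain (a) and the first inequality in (b).

It remains to bound $\lambda_q$. With $u=q/2\in[1/2,1)$,
$$
\ln\lambda_q=\ln u-\frac{1-u}u\ln(1-u),\qquad
\frac d{du}\ln\lambda_q=\frac{2u+\ln(1-u)}{u^2}.
$$
The numerator decreases to $-\infty$ and is positive at $u=0.795$. So the maximum
is attained at its zero $u_0>0.795$ and equals
$\ln u_0+2(1-u_0)<\ln0.795+0.41<\ln(6/5)$.
\end{proof}

For general norms the box of Lemma~\ref{lem_flag} is replaced by a set defined
through majorization.

\begin{lemma}\label{lem_major}
Let $x\in\R_+^N$, and let $h_k$, $E_k$ be as in~\eqref{spec} with $c:=x$. Let
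$1\le r\le m$ and $a_1\ge\dots\ge a_r>0$ be such that $h_k/a_k$ is nonincreasing.
Put $A_l:=\sum_{k\le\min\{l,r\}}a_k^2$ and
$$
\mathcal C:=\Bigl\{z\in\R^N\colon\sum_{i\in I}z_i^2\le A_{|I|}
\mbox{ for all }I\subset\{1,\ldots,N\}\Bigr\}.
$$
Then there is $z\in Z\cap\mathcal C$ with $\sum_ix_i|z_i|\ge\sum_{k\le r}h_ka_k$.
\end{lemma}

\begin{proof}
Call $I$ \textit{tight} for $z\in\mathcal C$ if $\sum_{i\in I}z_i^2=A_{|I|}$. The
sequence $A_l$ is concave, so $A_{|I|}+A_{|J|}\ge A_{|I\cup J|}+A_{|I\cap J|}$.
It follows that a union of tight sets is tight. If $I$ is tight and $|I|=l<r$,
then $|z_i|\le a_{l+1}$ for $i\notin I$.

We work with pairs $(z,I)$, where $l:=|I|<r$, $z\in E_{l+1}\cap\mathcal C$, the
set $I$ is tight, and
\begin{equation}\label{inv}
\sum_{i\in I}x_i|z_i|+\frac1{a_{l+1}}\sum_{i\notin I}x_iz_i^2
\ge\sum_{k\le l}h_ka_k+\frac{h_{l+1}}{a_{l+1}}\bigl(|z|^2-A_l\bigr).
\end{equation}
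The initial pair is $(0,\varnothing)$. Given a pair, take a nonzero
$w\in E_{l+1}$ that vanishes on $I$. The line $z+\R w$ meets $\mathcal C$ in a
segment, possibly a single point. By~\eqref{spec}, the left side of~\eqref{inv}
minus the right side is convex on this line. So we can move $z$ to an endpoint of
the segment and keep~\eqref{inv}. There some set $J\not\subset I$ is tight, since
the constraints with $J\subset I$ do not change along the line. Put
$I':=I\cup J$ and $l':=|I'|>l$. The set $I'$ is tight, so $|z|^2\ge A_{l'}$.

If $l'<r$, then $(z,I')$ satisfies~\eqref{inv}. Indeed, the left side can only
grow, because $z_i^2/a_{l+1}\le|z_i|$ for $i\in I'\setminus I$ and
$a_{l'+1}\le a_{l+1}$. The right side can only decrease, because $h_k/a_k$ is
nonincreasing:
$$
\frac{h_{l+1}}{a_{l+1}}\bigl(|z|^2-A_l\bigr)\ge
\sum_{l<k\le l'}h_ka_k+\frac{h_{l'+1}}{a_{l'+1}}\bigl(|z|^2-A_{l'}\bigr).
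$$
In this case we repeat the step. If $l'\ge r$, then for the same reasons the left
side of~\eqref{inv} is at most $\sum_ix_i|z_i|$ and the right side is at least
$\sum_{k\le r}h_ka_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_norm}]
We use three standard facts. A symmetric norm is monotone with respect to weak
majorization, and the diagonal of a symmetric matrix is majorized by its spectrum
(see~\cite[Chs.~II, IV]{B97}). The dual of a $2$-concave norm is $2$-convex with
the same constant~\cite[Proposition~1.d.4]{LT}; in our case this means that
$y\mapsto\|(|y_i|^{1/2})_i\|_{X^*}^2$ is a symmetric norm.

Let $x\in\R_+^N$ and $c:=x$. Put $h:=(h_1,\ldots,h_r,0,\ldots,0)\in\R^N$, where
$r$ is the number of positive eigenvalues. We claim that
\begin{equation}\label{normpoint}
\max_\eps\rho(\eps x,Q)_X\ge\|h\|.
\end{equation}
Assume that $r\ge1$ and restrict the norm to the first $r$ coordinates. The
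function $y\mapsto\|(y_k^{1/2})_k\|^2$ is concave and homogeneous of degree one
on $\R_+^r$. Its supergradient $\gamma$ at the interior point $(h_k^2)_k$
satisfies
$$
\|y\|^2\le\sum_{k\le r}\gamma_ky_k^2\quad(y\in\R^r),\qquad
\mbox{with equality for }y=h.
$$
A convex function touched from above by a smooth one is differentiable at the
point of contact. So the restricted norm has at $h$ the gradient
$a_k:=\gamma_kh_k/\|h\|$. Extending $a$ by zeros, we get $\|a\|_{X^*}=1$ and
$\langle a,h\rangle=\|h\|$.

Let $y$ be obtained from $h$ by exchanging two coordinates $j,k\le r$ with
$h_j>h_k$. From $\langle a,y\rangle\le\|h\|$ we get $a_j\ge a_k$, and from
$\sum_i\gamma_iy_i^2\ge\|h\|^2$ we get $\gamma_j\le\gamma_k$. If $h_j=h_k$, then
$a_j=a_k$ by the uniqueness of the gradient. Hence $a_k$ is nonincreasing,
$\gamma_k\ge\gamma_1>0$, and $h_k/a_k=\|h\|/\gamma_k$ is nonincreasing.

Lemma~\ref{lem_major} now gives $z\in Z$ with $\sum_ix_i|z_i|\ge\|h\|$ such that
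$(z_i^2)$ is weakly majorized by $(a_i^2)$. The latter implies
$\|z\|_{X^*}\le1$, which proves~\eqref{normpoint}.

The matrix $\diag(x)^{1/2}P\diag(x)^{1/2}$ has spectrum $h$ and diagonal
$(P_{ii}x_i)$. Therefore $\|h\|\ge\|(P_{ii}x_i)_i\|$. For $x\in K\cap\R_+^N$ we
apply this to all $x_\pi$, $\pi\in H$, and use the symmetry and convexity of the
norm:
$$
\sup_{y\in K}\rho(y,Q)_X\ge\frac1{|H|}\sum_{\pi\in H}
\bigl\|(P_{\pi^{-1}(j)\pi^{-1}(j)}x_j)_j\bigr\|\ge\frac mN\|x\|.\qedhere
$$
\end{proof}

We turn to random vectors. Below $\E_\eps$ is the mean over independent uniform
signs.

\begin{statement}\label{stm_avg}
There are $w_1,\ldots,w_N\ge0$, depending only on $Q$, such that
$\sum_iw_i\ge m/4$ and
$$
\E_\eps\rho(\eps x,Q)_q^q\ge\sum_iw_i|x_i|^q\qquad
\mbox{for all }x\in\R^N,\quad1\le q\le2.
$$
\end{statement}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_N$ be independent and uniform on $[0,2\pi]$, and
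let $y_i:=\cos\varphi_i$. Let $\zeta=\zeta(y)$ be the point of $Z\cap B_\infty^N$
nearest to $y$ in the Euclidean norm, and put $J:=\{j\colon|\zeta_j|=1\}$. The
map $\zeta$ is odd and Lipschitz. Near almost every $y$ it coincides with the
projection onto the affine hull of a face. So its derivative $M=M(y)$ is almost
everywhere the orthogonal projector onto $\{z\in Z\colon z_j=0,\ j\in J\}$.
Define
$$
w_i:=\E\,y_i\zeta_i=\E\,M_{ii}\sin^2\varphi_i\ge0;
$$
the second equality is integration by parts in $\varphi_i$. The operator $P-M$
is a projector of rank at most $|J|\le|\zeta|^2\le\langle y,\zeta\rangle$. Thus
$$
\sum_iw_i\ge\sum_iP_{ii}\E\sin^2\varphi_i-\E\tr(P-M)\ge\frac m2-\sum_iw_i,
$$
that is, $\sum_iw_i\ge m/4$.

By continuity we may assume that $1<q<2$; put $p:=q'>2$. We may also assume that
$x\in\R_+^N$, and number the coordinates so that $b_i:=x_i^{q-1}$ is
nonincreasing. Consider the martingale
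$\zeta^l:=\E(\zeta\,|\,\varphi_1,\ldots,\varphi_l)$, $\zeta^0=0$, with values in
$Z\cap B_\infty^N$, and its differences $\delta^l:=\zeta^l-\zeta^{l-1}$. Let
$\E_l$ be the mean over $\varphi_l$. The inequalities of Jensen and Wirtinger give
$$
\E|\delta^l|^2\le\E|\zeta-\E_l\zeta|^2\le
\E\Bigl|\frac{\partial\zeta}{\partial\varphi_l}\Bigr|^2
=\E\,|Me_l|^2\sin^2\varphi_l=w_l.
$$
Put $z:=\sum_lb_l\delta^l\in Z$ and $S:=\sum_iw_ix_i^q$. The mean
$\E\,y_i\delta_i^l$ equals $w_i$ for $l=i$ and vanishes otherwise. Hence
$\E\langle xy,z\rangle=S$.

To estimate $\|z\|_p$, fix $\theta>0$ and write
$$
z=\sum_l\min\{b_l,\theta\}\,\delta^l+\sum_l(b_l-\theta)_+\,\delta^l.
$$
By Abel summation the first sum lies in $\theta B_\infty^N$. The terms of the
second sum are orthogonal, so
$$
\E\sum_j(|z_j|-\theta)_+^2\le\sum_l(b_l-\theta)_+^2w_l.
$$
Since $|t|^p=C_p\int_0^\infty(|t|-\theta)_+^2\theta^{p-3}\,d\theta$, integration
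yields $\E\|z\|_p^p\le\sum_lb_l^pw_l=S$. By H\"older's inequality,
$$
S\le\E\,\rho(xy,Q)_q\|z\|_p\le\bigl(\E\rho(xy,Q)_q^q\bigr)^{1/q}S^{1/p},
$$
so $\E\rho(xy,Q)_q^q\ge S$.

Finally, given $y$, choose independent signs $\eps_i$ with means $y_i$. Their
joint law, after averaging over $y$, is uniform. By convexity,
$\E_\eps\rho(\eps x,Q)_q^q\ge\E\rho(xy,Q)_q^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_avg}]
If $\xi$ is unconditional, then
$$
\E\rho(\xi,Q)_q^q=\E\,\E_\eps\rho(\eps\xi,Q)_q^q\ge\sum_iw_i\E|\xi_i|^q\ge m/4.
$$
In the independent case let $\xi'$ be an independent copy of $\xi$. The vector
$\xi-\xi'$ is unconditional, and $\E|\xi_i-\xi_i'|^q\ge\E|\xi_i|^q\ge1$ by
Jensen's inequality. It remains to note that
$(\E\rho(\xi-\xi',Q)_q^q)^{1/q}\le2(\E\rho(\xi,Q)_q^q)^{1/q}$.
\end{proof}

\section{Examples of rigid sets}

\paragraph{Gluskin's polytopes.}
The set $V_k^N$, $k=1,\ldots,N$, is symmetric. Theorem~\ref{th_main}(a) and
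approximation by a coordinate subspace give, for $1\le q\le2$,
$$
\bigl(k(1-n/N)\bigr)^{1/q}\le d_n(V_k^N,\ell_q^N)\le\min\{k,N-n\}^{1/q}.
$$
The $q$-th powers of the two bounds differ by a factor of at most $2$ when
$n\le N/2$, and the bounds coincide when $k=N$.

\paragraph{Mixed norms.}
Split $N=sb$ coordinates into $b$ blocks of size $s$, and let $B_{p_1,p_2}^{s,b}$
be the unit ball of $\ell_{p_2}^b(\ell_{p_1}^s)$. This set is transitive. So the
estimate of its widths in~\cite{MR25} holds with an absolute constant.

\begin{corollary}
For $1\le p_1,p_2\le\infty$ and $1\le q\le2$,
$$
d_n(B_{p_1,p_2}^{s,b},\ell_q^N)\ge\frac56\Bigl(1-\frac nN\Bigr)^{1/q}
s^{(1/q-1/p_1)_+}\,b^{(1/q-1/p_2)_+}.
$$
\end{corollary}

\paragraph{Orlicz norms.}
Let $\Phi$ be an Orlicz function such that $\Phi(\sqrt t)$ is concave. Then the
Luxemburg norm of $\ell_\Phi^N$ is $2$-concave. By Theorem~\ref{th_norm}, every
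transitive set satisfies $d_n(K,\ell_\Phi^N)\ge(1-n/N)\,d_0(K,\ell_\Phi^N)$.

\paragraph{The case $q>2$.}
Here the octahedron is not rigid, so Theorem~\ref{th_main} does not extend. For
completeness we record that the order of the widths of any transitive set can
still be found. The proof is an averaging argument of the kind used by Gluskin
for $V_k^N$.

\begin{statement}
Let $2<q<\infty$, $1\le n\le N/2$, $\sigma:=N^{1/q}n^{-1/2}$, and
$\|x\|_{q,\sigma}:=\inf\{\|x'\|_q+\sigma|x''|\colon x=x'+x''\}$. Then for every
transitive set $K\subset\R^N$,
$$
\frac14\sup_{x\in K}\|x\|_{q,\sigma}\le d_n(K,\ell_q^N)\le
C(q)\sup_{x\in K}\|x\|_{q,\sigma}.
$$
\end{statement}

\begin{proof}
The upper bound follows from the known estimate
$d_n(B_2^N,\ell_q^N)\le C(q)\sigma$, see~\cite{G83}. For the lower bound take
$x\in K$ and, by duality, a vector $a$ with $\|a\|_{q'}\le1$, $|a|\le\sigma$ and
$\langle a,x\rangle=\|x\|_{q,\sigma}$. Let $\eps$ and $\pi\in H$ be uniform and
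independent, and put $z:=P(\eps a_\pi)$. Then
$\E\langle\eps x_\pi,z\rangle=(1-n/N)\langle a,x\rangle$ and
$\E|\eps a_\pi-z|^2=(n/N)|a|^2$. Hence
$$
\E\|z\|_{q'}\le1+N^{1/q'-1/2}(n/N)^{1/2}\sigma=2,
$$
and $\sup_{y\in K}\rho(y,Q)_q\ge\frac12(1-n/N)\|x\|_{q,\sigma}$.
\end{proof}

\paragraph{Remarks.}
We expect that Theorem~\ref{th_main}(a) holds for all transitive sets, but we
have proved this only for $q=1$ and $q=2$. It would suffice to remove $\lambda_q$
from the second inequality of Statement~\ref{stm_point}. The loss comes from
coordinates with $x_i<t_i$. Lemma~\ref{lem_rearr} repairs it by moving larger
entries of $x$ to these places, and cyclic shifts do not allow such a move.

The constant $1/4$ in Theorem~\ref{th_avg} is probably not the best one, but it
cannot be replaced by $1$. For $N=3$, $q=1$ and the line $Q$ spanned by $(1,1,1)$
we have $\E_\eps\rho(\eps,Q)_1=3/2<N-1$. So the sharp inequality of
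Theorem~\ref{th_main}(a) cannot be obtained by averaging over the orbit.

\end{document}
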